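\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\iss}{\mathsf{iss}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PGL}{\mathsf{PGL}}
\newcommand{\Neck}{\mathfrak{n}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
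\newtheorem{cor}[theorem]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title{Double Poisson Cohomology of Linear Brackets in All Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear double Poisson tensor is the same thing as a finite dimensional associative algebra $A$, and Pichereau and Van de Weyer showed that the weight one part of its cohomology is $HH^\bullet(A)$. We describe all weights, for every linear tensor on the path algebra of a quiver. For Frobenius algebras the answer is a twisted Hochschild cohomology, and for symmetric algebras we also compute the Lie bracket. We then show that, for a linear tensor on a free algebra and any $N\geq 2$, traces of double Poisson classes generate the Poisson cohomology of the space of $N$-dimensional representations if and only if $A$ is semisimple. We also compute the gauged double Poisson cohomology and, in a range of degrees, the Poisson cohomology of the quotient spaces. Finally, we give all Betti numbers of the linear brackets on $\CC\langle x,y\rangle$.
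\end{abstract}

\section{Introduction}

The ground field is the field $\CC$ of complex numbers. Commutators and symmetric algebras are graded. A finite dimensional algebra need not have a unit, unless it is called unital, semisimple, Frobenius or symmetric.

A double Poisson bracket \cite{VdB} on an algebra $F$ induces Poisson brackets on the representation spaces $\rep_N=\rep_N(F)$ and on their quotients $\iss_N=\rep_N/\!/\GL_N$. On a path algebra it is given by a noncommutative bivector $P$ with $\{P,P\}=0$. The cohomology $H_P$ of the operator $\{P,-\}$ is the double Poisson cohomology of Pichereau and Van de Weyer \cite{PV}. Taking traces maps it to the classical Poisson cohomology $H_\pi$ of $\pi=\tr P$.

A linear tensor
\[
P=\sum_{i,j,l}c_{ij}^l\,x_l\frac{\partial}{\partial x_i}\frac{\partial}{\partial x_j}
\]
is Poisson exactly when the $c_{ij}^l$ are the structure constants of an associative algebra $A$. Then $H_P=\bigoplus H_P^{i,k}$, where $i$ is the cohomological degree and the \emph{weight} $k$ counts the letters $x_l$. The main theorem of \cite{PV} states that $H_P^{\bullet,1}\cong HH^\bullet(A)$ on a free algebra. For the other weights, that paper gives an embedding of $H^0_P$ and computes $H^0_P$ and $H^1_P$ for four linear brackets in two variables. It also asks whether the trace map is onto. Since then, Alekseev, Kawazumi, Kuno and Naef \cite{AKKN} have computed the first group of a gauged variant for $A=\CC^n$. Fairon and Valeri \cite{FV} have developed both theories in general, with computations in low degrees and for constant nondegenerate brackets.

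We first extend the theorem of \cite{PV} to all weights and all quivers. Let $S$ be the span of the vertices and put $\Lambda=S\oplus A$.

\begin{main}[Thm. \ref{allweights}, Section \ref{sec:weights}]\label{A}
For every linear double Poisson tensor on a path algebra, $H_P^{\bullet,0}=S\oplus\overline{HC}{}^{\,\bullet-1}(\Lambda)$, and for $k\geq1$
\[
H_P^{\bullet,k}\cong\Ext^\bullet_{\Lambda^e}\bigl(\underbrace{A^*\otimes^{\mathbf L}_\Lambda\dots\otimes^{\mathbf L}_\Lambda A^*}_{k-1},\,A\bigr)^{\ZZ_k}.
\]
\end{main}

This is the formal part of the paper. For unital $A$, the complex behind it is the higher cyclic Hochschild complex of pre-Calabi--Yau theory, where its description by cyclic words is standard \cite{IK,KTV}. The $\Ext$ groups themselves occur in \cite{BFK,Arm}. The three theorems below use this description to compute, and they concern free algebras.

\begin{main}[Thms. \ref{frobenius} and \ref{symmetric}, Section \ref{sec:frobenius}]\label{B}
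If $A$ is Frobenius with Nakayama automorphism $\nu$, then $H_P^{\bullet,k}\cong HH^\bullet(A,A_{\nu^{1-k}})^\nu$ for $k\geq2$. If $A$ is symmetric, there are explicit isomorphisms $\Phi_k:HH^\bullet(A)\to H_P^{\bullet,k}$ for all $k\geq1$, and
\[
\{\Phi_k\phi,\Phi_l\psi\}=\frac{\Phi_{k+l-1}\bigl(kl\,[\phi,\psi]+l(l-1)\,\Delta\phi\cup\psi+(-1)^{|\psi|}k(k-1)\,\phi\cup\Delta\psi\bigr)}{k+l-1},
\]
where $[-,-]$ is the Gerstenhaber bracket and $\Delta$ is the Batalin--Vilkovisky operator.
\end{main}

Our main result answers the question on the trace map, for all linear brackets on free algebras and all $N\geq2$. As $H_\pi$ is an algebra, one should also ask whether traces generate it.

\begin{main}[Prop. \ref{stable} and Thm. \ref{generation}, Section \ref{sec:trace}]\label{C}
Let $A\neq0$ and $N\geq2$. The map $\tr:H_P\to H_\pi(\rep_N)$ is never onto. The subalgebra $R$ generated by its image contains all classes with $i+k\leq N$ if and only if $A$ is unital. Moreover
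\[
R=H_\pi(\rep_N)\quad\Longleftrightarrow\quad A\text{ is semisimple}.
\]
If $A$ is unital and not semisimple, then $H_\pi(\rep_N)$ is not even a finitely generated $R$-module.
\end{main}

The statement for $i+k\leq N$ follows the method of Loday--Quillen and Tsygan \cite{LQ,Tsy}, used with coefficients by Goodwillie \cite{Goo}. The last two statements lie outside its range. We prove them by showing that, modulo any power of the radical of $A$, the trace classes grow too slowly with the weight.

On $\iss_N$, the natural source of classes is the gauged cohomology $\overline H_P$ of \cite{AKKN,FV}. It turns out that gauging amounts to adjoining a unit.

\begin{main}[Thm. \ref{quotient}, Section \ref{sec:quotient}]\label{D}
Let $n=\dim A\geq2$, and let $P_+$ be the linear tensor of the algebra $\CC1\oplus A$. In positive weights, $\overline H_P$ is $H_{P_+}$ modulo the class of the new unit. If $A$ is unital and $\mu$ is the linear element corresponding to its unit, then in all weights
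\[
H^i_\pi(\iss_N)\cong H^i_\pi(\rep_N)\otimes\CC[\tr\mu^2,\dots,\tr\mu^N]\qquad\text{for }i\leq(n-1)(N-1)-2.
\]
\end{main}

For $A=\CC^n$ this extends the computation of \cite{AKKN} to all degrees. In Section \ref{sec:examples} we extend the linear examples of \cite{PV} to all degrees and to all linear brackets in two variables.

Three points remain open. We have no closed formula for the bracket when $A$ is not symmetric. We do not treat $N=1$ in Theorem \ref{C}; there the answer is different, as traces generate for every commutative $A$. We do not claim that the range in Theorem \ref{D} is optimal.

\section{Linear Double Poisson Structures}\label{sec:linear}

Let $Q$ be a finite quiver with arrows $x_1,\dots,x_n$, and take double derivations relative to $S$. The algebra $T$ of noncommutative polyvector fields is the path algebra of the double quiver, with arrows $x_i$ and reversed arrows $\partial_i=\partial/\partial x_i$ \cite[\S3]{PV}. The letter $x_i$ has degree $0$ and weight $1$, and $\partial_i$ has degree $1$ and weight $0$. The \emph{length} is the sum of degree and weight. A superscript $+$ denotes the part of positive length.

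The Schouten bracket is defined on the space $\Neck=T/[T,T]$ of necklaces. For $f\in\Neck$ and a letter $g$, let $f_g\in T$ be obtained as follows: rotate an occurrence of $g$ to the right end with the Koszul sign, erase it, and sum over all occurrences. Then $\{f,-\}$ is induced by the derivation $D_f$ of $T$ of degree $|f|-1$ given by
\[
D_fx_i=f_{\partial_i},\qquad D_f\partial_i=-f_{x_i}.
\]
One has $D_{\{f,g\}}=[D_f,D_g]$ \cite{VdB}.

Let $P=\sum c_{ij}^lx_l\partial_i\partial_j$. Let $A$ be the $S$-bimodule with a basis $a_1,\dots,a_n$, where $a_i$ has the same source and target as $\partial_i$, and put $a_ia_j=\sum_l c_{ij}^la_l$. By \cite[\S4]{PV}, $\{P,P\}=0$ if and only if this product is associative. We assume this from now on, so that $\Lambda=S\oplus A$ is a unital algebra with ideal $A$.

Write $u\mapsto x_u$ for the linear map with $a_i\mapsto x_i$. The differential $d=D_P$ is
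\begin{equation}\label{eq:d}
d\partial_l=-\sum_{i,j}c_{ij}^l\partial_i\partial_j,\qquad dx_u=\sum_i(x_{a_iu}\partial_i-\partial_ix_{ua_i}).
\end{equation}
Give $A^*$ the bimodule structure $(a\lambda b)(c)=\lambda(bca)$, and put $\theta=\sum a_i\otimes\partial_i\in A\otimes T$ and $X=\sum a_i^*\otimes x_i\in A^*\otimes T$. Then \eqref{eq:d} reads
\begin{equation}\label{eq:mc}
d\theta=-\theta^2,\qquad dX=X\theta-\theta X.
\end{equation}
Formula \eqref{eq:d} also makes sense when $u$ runs through any finite dimensional $\Lambda$-bimodule $L$. It then defines a differential graded algebra $T(L)$, with necklace complex $\Neck(L)$. Thus $\Neck=\Neck(A)$.

Let $\Omega\subset T$ be generated by $S$ and the $\partial_i$. Since $S$ is separable, the bar complex $\BB=\Lambda\otimes_SA^{\otimes_S\bullet}\otimes_S\Lambda$ is a projective bimodule resolution of $\Lambda$. We encode a cochain $\phi:A^{\otimes_Sp}\to M$ by the element
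\[
\phi(\theta):=\phi(\theta,\dots,\theta)\in M\otimes\Omega.
\]
By \eqref{eq:mc}, the Hochschild differential becomes $d+[\theta,-]$. For $M=A$, the cup product becomes the product of $A\otimes\Omega$.

\section{Cohomology of Linear Brackets in All Weights}\label{sec:weights}

For $k\geq1$, let $L^{\otimes k}_\sigma$ be $L^{\otimes k}$ with the $\Lambda^{\otimes k}$-bimodule structure
\[
(b_1\otimes\dots\otimes b_k)(u_1\otimes\dots\otimes u_k)(c_1\otimes\dots\otimes c_k)=b_2u_1c_1\otimes b_3u_2c_2\otimes\dots\otimes b_1u_kc_k.
\]
The group $\ZZ_k$ rotates the factors of the algebra and of the bimodule, so it acts on Hochschild cohomology.

Let $\cC_k$ be the span of the closed paths
\begin{equation}\label{eq:path}
w_1x_{u_1}w_2x_{u_2}\cdots w_kx_{u_k},\qquad w_j\in\Omega,\quad u_j\in L.
\end{equation}
We give it the following differential: apply $d$, and move any letter $\partial_i$ that appears at the right end to the front, with the Koszul sign. Let $\rho$ move $w_kx_{u_k}$ to the front, again with the Koszul sign. The weight $k$ part $\Neck(L)_k$ is the complex of $\rho$-coinvariants of $\cC_k$.

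\begin{prop}\label{marked}
For every finite dimensional bimodule $L$ and $k\geq1$,
\[
H^\bullet(\cC_k)\cong HH^\bullet(\Lambda^{\otimes k},L_\sigma^{\otimes k})\cong\Ext^\bullet_{\Lambda^e}\bigl((L^*)^{\otimes^{\mathbf L}_\Lambda(k-1)},L\bigr).
\]
The first isomorphism is $\ZZ_k$-equivariant, so $H^\bullet(\Neck(L)_k)$ is the space of invariants.
\end{prop}

\begin{proof}
Regard \eqref{eq:path} as an element of $L_\sigma^{\otimes k}\otimes\Omega^{\otimes k}$, and consider the two terms of $dx_{u_j}$ in \eqref{eq:d}. The first multiplies $u_j$ on the left and puts a letter at the beginning of $w_{j+1}$. The second multiplies $u_j$ on the right and puts a letter at the end of $w_j$. Both carry the Leibniz sign $(-1)^{|w_1|+\dots+|w_j|}$. For $j=k$, this sign in the first term is cancelled by moving the new letter to the front. These are the Koszul signs of $\Omega^{\otimes k}$. Hence the differential of $\cC_k$ is
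\[
d_{\Omega^{\otimes k}}+[\theta_1+\dots+\theta_k,-],
\]
where $\theta_j$ is $\theta$ placed in the $j$-th factors of $\Lambda^{\otimes k}$ and $\Omega^{\otimes k}$. The condition that \eqref{eq:path} be a closed path is $S^{\otimes k}$-bilinearity. Therefore
\[
\cC_k=\Hom_{(\Lambda^{\otimes k})^e}(\BB^{\otimes k},L^{\otimes k}_\sigma).
\]
The complex $\BB^{\otimes k}$ is a $\ZZ_k$-equivariant projective resolution of $\Lambda^{\otimes k}$, and its rotation induces $\rho$. This gives the first isomorphism.

The degreewise dual of $\cC_k$ is $\BB'\otimes_{\Lambda^e}L^*$, where
\[
\BB'=\BB\otimes_\Lambda L^*\otimes_\Lambda\BB\otimes_\Lambda\dots\otimes_\Lambda L^*\otimes_\Lambda\BB
\]
has $k-1$ factors $L^*$. So $\cC_k=\Hom_{\Lambda^e}(\BB',L)$. As $\BB'$ is a complex of projective bimodules representing the derived tensor power, the second isomorphism follows.
\end{proof}

Put $\overline{HC}{}^{\,\bullet}(\Lambda)=HC^\bullet(\Lambda)/HC^\bullet(S)$. For a quiver with one vertex this is the cyclic cohomology $HC^\bullet(A)$.

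\begin{theorem}\label{allweights}
We have $H_P^{0,0}=S$ and $H_P^{i,0}\cong\overline{HC}{}^{\,i-1}(\Lambda)$ for $i\geq1$. For $k\geq1$,
\[
H_P^{\bullet,k}\cong HH^\bullet(\Lambda^{\otimes k},A_\sigma^{\otimes k})^{\ZZ_k}\cong\Ext^\bullet_{\Lambda^e}\bigl((A^*)^{\otimes^{\mathbf L}_\Lambda(k-1)},A\bigr)^{\ZZ_k}.
\]
If $A$ is unital, one may replace $\Lambda$ by $A$ in the last formula.
\end{theorem}

\begin{proof}
On $\Omega$, the operator $-d$ is the dual bar differential $b'$. The cyclic norm map intertwines $b'$ with the Hochschild differential. It therefore identifies $(\Omega/[\Omega,\Omega])^+$, up to a sign and a shift by one, with Connes' complex of reduced cyclic cochains of $\Lambda$ relative to $S$. This complex computes $\overline{HC}{}^{\,\bullet}(\Lambda)$ \cite[Chs. 1--2]{Lod}. For $k\geq1$, take $L=A$ in Proposition \ref{marked}. If $A$ is unital, then $\Lambda\cong S\times A$, and the first factor acts by zero on $A$ and $A^*$.
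\end{proof}

For one vertex and $k=1$, this is the theorem of \cite[\S5]{PV}. \emph{From now on $Q$ has one vertex}, so $F=\CC\langle x_1,\dots,x_n\rangle$.

\begin{cor}\label{product}
Let $A=A'\times A''$ with $A'$ unital, and let $P'$, $P''$ be the tensors of the factors. Then the natural map $H^+_{P'}\oplus H^+_{P''}\to H^+_P$ is bijective.
\end{cor}

\begin{proof}
The map comes from the inclusion of a direct summand of complexes. Since $\Lambda\cong A'\times(\CC\oplus A'')$, all the groups in Theorem \ref{allweights} split accordingly. So the two sides have the same finite dimension in each bidegree.
\end{proof}

\section{Frobenius Algebras and the Lie Bracket}\label{sec:frobenius}

Let $A$ be Frobenius, with form $\tau\in A^*$ and Nakayama automorphism $\nu$, so that $\tau(ab)=\tau(b\nu(a))$. Then $\tau\circ\nu=\tau$, and $\tau\cdot b=\nu(b)\cdot\tau$ in $A^*$. Thus $A^*\cong A_\nu$, where the subscript twists the right action.

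Write $X=Y\cdot\tau$ with $Y\in A\otimes T$. By \eqref{eq:mc}, $dY=Y\nu(\theta)-\theta Y$. Hence the product $Y_k=\nu^{1-k}(Y)\cdots\nu^{-1}(Y)\,Y$ satisfies
\begin{equation}\label{eq:Yk}
dY_k=Y_k\nu(\theta)-\nu^{1-k}(\theta)Y_k.
\end{equation}
For a Hochschild cochain $\phi\in C^p(A,A_{\nu^{1-k}})$, put
\[
\Phi_k\phi=\tau\bigl(\phi(\theta)Y_k\bigr),\qquad \nu\cdot\phi=\nu\circ\phi\circ(\nu^{-1})^{\otimes p}.
\]
That the $\Ext$ groups of Theorem \ref{allweights} become twisted Hochschild groups here is also noted in \cite{Arm}. We need the action of $\ZZ_k$ and explicit cocycles.

\begin{theorem}\label{frobenius}
For $k\geq2$, the map $\Phi_k$ induces an isomorphism $HH^\bullet(A,A_{\nu^{1-k}})^\nu\to H_P^{\bullet,k}$.
\end{theorem}

\begin{proof}
Regard $\Phi_k\phi$ as an element of $\cC_k$. By \eqref{eq:Yk} and the definition of $\nu$,
\[
d\Phi_k\phi=\tau\Bigl(\bigl(d\phi(\theta)+\theta\phi(\theta)-(-1)^p\phi(\theta)\nu^{1-k}(\theta)\bigr)Y_k\Bigr).
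\]
So $\Phi_k$ is a chain map.

Let $\alpha$ be the automorphism of $(\Omega,d)$ with $\alpha(\theta)=\nu^{-1}(\theta)$. Define $\Psi:\cC_k\to A_{\nu^{1-k}}\otimes\Omega$ by sending the path \eqref{eq:path} to
\[
\tau(u_1)\cdots\tau(u_{k-1})\;u_k\otimes w_1\alpha(w_2)\cdots\alpha^{k-1}(w_k).
\]
In other words, $\Psi$ substitutes $1$ for the first $k-1$ occurrences of $Y$, and $\nu^{1-j}(\theta)$ for $\theta$ inside $w_j$. For $j<k$, the two terms of $dx_{u_j}$ give $\tau\cdot\nu^{-j}(\theta)-\nu^{1-j}(\theta)\cdot\tau=0$. The terms of $dx_{u_k}$ give left multiplication by $\theta$ and right multiplication by $\nu^{1-k}(\theta)$. So $\Psi$ is a chain map, and clearly $\Psi\Phi_k=\mathrm{id}$.

The bimodule $A^*\cong A_\nu$ is invertible, so Proposition \ref{marked} gives
\[
H^i(\cC_k)\cong\Ext^i_{A^e}(A_{\nu^{k-1}},A)\cong HH^i(A,A_{\nu^{1-k}}).
\]
These spaces are finite dimensional. Hence $\Phi_k$ and $\Psi$ are inverse to each other in cohomology.

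Finally,
\[
\rho\,\Phi_k\phi=\tau\bigl(\nu^{-1}(Y)\,\phi(\theta)\,\nu^{1-k}(Y)\cdots\nu^{-1}(Y)\bigr).
\]
The substitutions defining $\Psi$ turn this into $\tau\bigl(\phi(\nu^{-1}\theta)\nu^{-1}(Y)\bigr)=\tau\bigl((\nu\cdot\phi)(\theta)Y\bigr)$. Thus $\Psi\rho\Phi_k\phi=\nu\cdot\phi$, and the generator of $\ZZ_k$ acts in cohomology as $\nu$.
\end{proof}

Now let $A$ be symmetric and choose $\tau$ with $\nu=\mathrm{id}$. Then $\Phi_k\phi=\tau(\phi(\theta)Y^k)$ defines a chain map $C^\bullet(A,A)\to\Neck$ for every $k\geq0$. For cochains of degrees $p$ and $q$, we normalize the Gerstenhaber bracket \cite{Ger} as
\[
[\phi,\psi]=(-1)^{(p-1)(q-1)}\phi\circ\psi-\psi\circ\phi,\qquad \psi\circ\phi=\sum_j(-1)^{(p-1)(j-1)}\psi\circ_j\phi .
\]

If $\omega\in\Neck$ has weight $0$, then $D_\omega\theta=0$ and $D_\omega Y=\omega'(\theta)$ for a cochain $\omega'$ of degree $|\omega|-1$. Applying $D_{d\omega}=[d,D_\omega]$ to $Y$ shows that $\omega\mapsto\omega'$ is a chain map. It is the usual map from cyclic to Hochschild cochains. Put $\Delta\phi=(\Phi_0\phi)'$, that is,
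\[
\tau\bigl(\Delta\phi(b_1,\dots,b_{p-1})\,b_p\bigr)=\sum_{j=1}^p(-1)^{(p-1)(j-1)}\tau\bigl(\phi(b_j,\dots,b_p,b_1,\dots,b_{j-1})\bigr).
\]
Up to the sign $(-1)^{p-1}$, this is Tradler's Batalin--Vilkovisky operator \cite{Tra}.

\begin{theorem}\label{symmetric}
Let $A$ be symmetric. Then $\Phi_k:HH^\bullet(A)\to H_P^{\bullet,k}$ is bijective for all $k\geq1$. The bracket vanishes on $H_P^{\bullet,0}$. For $\omega\in H_P^{\bullet,0}$, $\phi\in HH^p(A)$, $\psi\in HH^q(A)$ and $k,l\geq1$,
\begin{align}
\{\omega,\Phi_l\psi\}&=l\,\Phi_{l-1}(\omega'\cup\psi),\label{eq:br0}\\
(k+l-1)\{\Phi_k\phi,\Phi_l\psi\}&=\Phi_{k+l-1}\bigl(kl\,[\phi,\psi]+l(l-1)\,\Delta\phi\cup\psi+(-1)^qk(k-1)\,\phi\cup\Delta\psi\bigr).\label{eq:br1}
\end{align}
\end{theorem}

\begin{proof}
Bijectivity follows from Theorems \ref{allweights} and \ref{frobenius}. The bracket lowers the weight by one, so it vanishes in weight $0$.

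The necklace $\tau(\theta)$ is a cocycle of degree $1$. So $\cD=\{\tau(\theta),-\}$ is a derivation of degree $0$ of the Lie algebra $H_P$. It is induced by $Y\mapsto1$, $\theta\mapsto0$, whence
\[
\cD\Phi_k=k\Phi_{k-1}.
\]
In particular $\cD$ is injective in weights at least $2$. We use this to reduce to small weights.

Put $\epsilon=(-1)^{|\omega'|q}$. Then $D_\omega\Phi_1\psi=\epsilon\,\Phi_0(\psi\cup\omega')$ and
\[
D_\omega\Phi_2\psi=\epsilon\,\Phi_1(\psi\cup\omega')+\Phi_1(\omega'\cup\psi).
\]
As the cup product is graded commutative in cohomology, \eqref{eq:br0} holds for $l\leq2$. For larger $l$, apply $\cD^{l-2}$ to both sides and use $\cD\omega=0$.

Next, $D_{\Phi_1\phi}\theta=-\phi(\theta)$. So contracting the letter $x$ of $\Phi_1\phi$ contributes $-\Phi_1(\psi\circ\phi)$ to $\{\Phi_1\phi,\Phi_1\psi\}$. The other contraction is obtained by antisymmetry, and we get $\{\Phi_1\phi,\Phi_1\psi\}=\Phi_1[\phi,\psi]$.

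For $m=k+l-2$, the Leibniz rule leaves only three terms:
\[
\frac{\cD^m}{m!}\{\Phi_k\phi,\Phi_l\psi\}=kl\{\Phi_1\phi,\Phi_1\psi\}+\binom l2\{\Phi_0\phi,\Phi_2\psi\}+\binom k2\{\Phi_2\phi,\Phi_0\psi\}.
\]
By \eqref{eq:br0}, the second bracket on the right is $2\Phi_1(\Delta\phi\cup\psi)$. The third is
\[
-2(-1)^{(p-1)(q-1)}\Phi_1(\Delta\psi\cup\phi)=2(-1)^q\Phi_1(\phi\cup\Delta\psi).
\]
Since $\cD^m\Phi_{m+1}=(m+1)!\,\Phi_1$, formula \eqref{eq:br1} follows.
\end{proof}

\section{The Trace Map to the Representation Spaces}\label{sec:trace}

The polyvector fields on $\rep_N=M_N(\CC)^n$ form the free graded commutative algebra $\XX_N$ on the entries of matrices $x_i$ and $\partial_i$. The Poisson differential is \eqref{eq:mc}, read as an identity of matrices \cite[\S7]{VdB}. This is a Chevalley--Eilenberg complex:
\[
H_\pi(\rep_N)=H^\bullet(\g,\Sym\g),\qquad\g=\gl_N(A).
\]
The trace extends to an algebra map $\Sym(H_P^+)\to H_\pi(\rep_N)$. Denote its image by $R$.

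\begin{prop}\label{stable}
\textup{(a)} The map $\Sym(H_P^+)\to H_\pi(\rep_N)^{\GL_N}$ is bijective in all bidegrees with $i+k\leq N$.

\textup{(b)} If $A$ is unital, $\GL_N$ acts trivially on $H_\pi(\rep_N)$. If $A$ is not unital and $N\geq2$, it acts nontrivially in bidegree $(1,1)$.
\end{prop}

\begin{proof}
(a) Let $V$ be the graded span of the letters. In length $m$, the chain map $\Sym(\Neck^+)\to\XX_N^{\GL_N}$ is obtained from
\[
\CC[\mathfrak S_m]\to\End_{\GL_N}\bigl((\CC^N)^{\otimes m}\bigr)
\]
by tensoring with $V^{\otimes m}$ and taking coinvariants, where $\mathfrak S_m$ acts on itself by conjugation. By the fundamental theorems of invariant theory \cite{Pro}, the displayed map is onto, is injective for $m\leq N$, and has kernel spanned by the antisymmetrizer for $m=N+1$.

So the kernel $K$ of the chain map vanishes in lengths at most $N$. In length $N+1$, an element of $K$ is determined by its component in $\Sym^{N+1}V$, the span of the products of necklaces of length one. A coboundary has no such component, because $d$ lengthens one necklace. Thus $K$ contains no nonzero coboundary of length $N+1$, and the long exact sequence gives (a).

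(b) If $A$ is unital, then $\gl_N\subset\g$, and a Lie algebra acts trivially on its own cohomology. Conversely, suppose that the action on $H^1(\g,\g)$ is trivial. Then the equivariant map $\mathfrak{sl}_N\to H^1(\g,\g)$, $m\mapsto[m,-]$, is zero. By complete reducibility, these derivations are implemented by an equivariant map $\mathfrak{sl}_N\to\g$, necessarily of the form $m\mapsto m\otimes u$. For the matrix units $e_{ab}$ we get
\[
[e_{12}\otimes u,e_{21}\otimes a]=(e_{11}-e_{22})\otimes a\qquad(a\in A),
\]
which says $ua=a=au$.
\end{proof}

The range in (a) is sharp: for $A=\CC$, injectivity fails in bidegree $(0,N+1)$ by the Cayley--Hamilton theorem.

\subsection{Double Poisson classes and the radical}

Let $A$ be unital with radical $J$. The next lemma shows that classes of large weight lie deep in the radical.

\begin{lemma}\label{deep}
Suppose that no block of $A$ is a simple algebra. Let $m\geq1$ and $k\geq2(i+m)$. Then each class in $H_P^{i,k}$ is represented by a sum of necklaces that contain at least $m$ letters $x_u$ with $u\in J$.
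\end{lemma}

\begin{proof}
Put $r=\lfloor k/2\rfloor$. In a path \eqref{eq:path}, consider the $r$ segments $x_{u_{2j-1}}w_{2j}x_{u_{2j}}$. Each lies in $W=A\otimes\Omega\otimes A$. Write the differential of $\cC_k$ as $d'+d''$, where $d'$ lengthens one of $w_2,w_4,\dots,w_{2r}$, and $d''$ lengthens one of the other words. This is a double complex. The operator $d'$ comes from a differential on $W$, with
\[
W^\circ:=H^0(W)=\Bigl\{\sum u\otimes v\ \Big|\ \sum au\otimes v=\sum u\otimes va\text{ for all }a\in A\Bigr\}.
\]

We claim that $W^\circ\subset J\otimes A+A\otimes J$. An element of $W^\circ$ gives a map of left modules $A^*\to A$, $\lambda\mapsto\sum\lambda(v)u$. Its image in $(A/J)^{\otimes2}$ corresponds to the composite
\[
(A/J)^*\to A^*\to A\to A/J.
\]
The outer modules are semisimple. If the composite were nonzero, some simple module would be a direct summand of both $A^*$ and $A$. It would be injective and projective, so its block would be simple. This proves the claim.

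Let $\cC'\subset\cC_k$ be spanned by the tensors with at least $m$ segments in $W^\circ$. The operator $d''$ acts on a segment through $u\mapsto ua$ and $v\mapsto av$, and these maps preserve $W^\circ$. So $\cC'$ is stable under $d'$ and $d''$.

Split $W=W^\circ\oplus W'$ as complexes of vector spaces, with $H^0(W')=0$. Then $(\cC_k/\cC',d')$ is a direct sum of tensor products, each with at least $r-m+1>i$ factors $W'$. By the K\"unneth formula it has no cohomology in degrees at most $i$. The same then holds for $d'+d''$. Hence $H^i(\cC')\to H^i(\cC_k)$ is onto, and so is $H^i(\cC_k)\to H^{i,k}_P$. By the claim, elements of $\cC'$ have the required form.
\end{proof}

\subsection{The support of the classical cohomology}

Let $A\neq0$ be unital. Put $G=\GL_N(A)$, $\jj=M_N(J)$ and $\mathfrak l=\g/\jj$. The graded dual of $H_\pi(\rep_N)$ is the Lie algebra homology
\[
M=H_\bullet(\g,\CC[\g]).
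\]
It is a graded module over the ring of invariants $\cZ=\CC[\mathfrak l]^G\subset\CC[\g]$.

We use two classical facts about a reductive Lie algebra $\mathfrak l$ with connected group $\bar G$. First, the map $\mathfrak l\to\Spec\cZ$ is flat, with reduced, irreducible and normal fibres \cite{Kos}. Second, let $\bar B$ be a Borel subgroup with nilradical $\bar\uu$, and let $h$ lie in the Lie algebra of a maximal torus of $\bar B$. Then $\bar G\times_{\bar B}(h+\bar\uu)$ maps properly and birationally onto the fibre through $h$. This is Grothendieck's simultaneous resolution \cite[\S4.7]{Slo}.

\begin{lemma}\label{support}
The support of $M$ contains the image in $\Spec\cZ$ of every diagonal matrix $h\in M_N(\CC)\subset\g$.
\end{lemma}

\begin{proof}
Let $\mathcal Y\subset\g$ be the fibre through $h$, and let $\chi$ be the character of $G$ on $\wedge^{\mathrm{top}}\g$. We will construct a nonzero function $\gamma\in\CC[\mathcal Y]$ with
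\begin{equation}\label{eq:semi}
\gamma(gzg^{-1})=\chi(g)\gamma(z).
\end{equation}

Choose a splitting $A=A_0\oplus J$, with $A_0$ a product of matrix algebras, and let $f_p$ be the diagonal matrix units of $A_0$. Let $\mathbb T$ be the diagonal torus of $\GL_N(A_0)$. Let $\uu\supset\jj$ be the preimage in $\g$ of the strictly upper triangular matrices of $\mathfrak l$, and put $B=\mathbb T\ltimes(1+\uu)$. The centralizer $\uu_h$ of $h$ in $\uu$ is a nilpotent associative algebra, and the centralizer of $h$ in $B$ is $B_h=\mathbb T\ltimes(1+\uu_h)$.

As $\mathfrak l$ is reductive, $\chi|_{\mathbb T}$ is the sum of the $\mathbb T$-weights of $\jj$. The space $e_{ab}\otimes f_pJf_q$ has $\mathbb T$-weight $\varepsilon_{ap}-\varepsilon_{bq}$, in the obvious notation, and
\[
\sum_{a,b}(\varepsilon_{ap}-\varepsilon_{bq})=N\sum_a(\varepsilon_{ap}-\varepsilon_{aq}).
\]
Since $e_{aa}\otimes J\subset\uu_h$, it follows that $\chi|_{\mathbb T}$ is a sum of $\mathbb T$-weights of $\uu_h$. By nilpotency it is then a sum of $\mathbb T$-weights of $\uu_h/\uu_h^2$. The group $1+\uu_h$ acts trivially on this quotient. So a suitable product of linear forms on it is a nonzero function $\gamma_0$ on $h+\uu_h$ that satisfies \eqref{eq:semi} for $g\in B_h$.

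The semisimple part of any element of $h+\uu$ is $B$-conjugate to $h$. By the Jordan decomposition, the map $B\times_{B_h}(h+\uu_h)\to h+\uu$ is therefore bijective. It is an isomorphism, because both varieties are smooth and irreducible. So $[g,z]\mapsto\chi(g)\gamma_0(z)$ is a regular function on
\[
G\times_{B_h}(h+\uu_h)=G\times_B(h+\uu).
\]
The map from this variety to $\mathcal Y$ is the pullback of Grothendieck's resolution along $\g\to\mathfrak l$. It is proper and birational, and $\mathcal Y$ is normal. Hence the function descends to the required $\gamma$.

By \eqref{eq:semi}, the space $H_{\mathrm{top}}(\g,\CC[\mathcal Y])=(\wedge^{\mathrm{top}}\g\otimes\CC[\mathcal Y])^\g$ is nonzero. The chain complex $\wedge^\bullet\g\otimes\CC[\g]$ is a bounded complex of flat $\cZ$-modules. If its localization at the image of $h$ were exact, its fibre $\wedge^\bullet\g\otimes\CC[\mathcal Y]$ would be exact too. So the localization of $M$ is nonzero.
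\end{proof}

\subsection{Generation by traces}

\begin{theorem}\label{generation}
Let $A\neq0$ and $N\geq2$.
\begin{enumerate}
\item[\textup{(a)}] If $A$ is unital and not semisimple, $H_\pi(\rep_N)$ is not a finitely generated $R$-module.
\item[\textup{(b)}] $R=H_\pi(\rep_N)$ if and only if $A$ is semisimple.
\item[\textup{(c)}] The linear map $\tr:H_P\to H_\pi(\rep_N)$ is not onto.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Suppose that $H_\pi(\rep_N)$ is finitely generated over $R$. By the K\"unneth formula and Corollary \ref{product}, both algebras are tensor products over the blocks of $A$. Applying the augmentations of the other factors, we may assume that $A$ is a single block which is not simple.

Let $I$ be the ideal $\jj\Sym\g$, and fix $m\geq1$. Let $R_m\subset H_m$ be the images of $R\subset H_\pi(\rep_N)$ in $H^\bullet(\g,\Sym\g/I^m)$. The space $H^{i,k}_P$ maps to zero in $R_m$ if $i>\dim\g$. By Lemma \ref{deep}, it also maps to zero if $k\geq2(i+m)$. So $R_m$ is generated by finitely many traces of positive length.

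All but one of these generators can be taken nilpotent. Those of positive degree are nilpotent because the degree is bounded. Those of degree $0$ and weight at least $2$ lie in $I$, by Lemma \ref{deep}. The remaining space $H_P^{0,1}$ is the centre of the block $A$, which is spanned by $1$ and elements of $J$. Thus $R_m$, and with it $H_m$, is a finitely generated module over a polynomial ring in one variable of weight $1$. In particular, the dimension of $H_m$ in weight $k$ is bounded independently of $k$.

The annihilator $(I^m)^\perp\subset\CC[\g]$ consists of the polynomials of degree less than $m$ along $\jj$. These spaces are $\cZ$-submodules, and their union is $\CC[\g]$. So the images $M_m$ of $H_\bullet(\g,(I^m)^\perp)$ in $M$ are graded $\cZ$-submodules with union $M$. Moreover, $M_m$ is the graded dual of $H_m$.

Hence every homogeneous element of $M$ generates a $\cZ$-module with bounded Hilbert function. Such a module has support of dimension at most $1$. As $M$ has countable dimension, its support is a countable union of closed sets of dimension at most $1$. But by Lemma \ref{support} the support contains the image of the space $\CC^N$ of diagonal matrices under a finite map. This is impossible for $N\geq2$.

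(b) If $A$ is not unital, use Proposition \ref{stable}(b), since $R$ consists of invariants. If $A$ is unital and not semisimple, use (a). For semisimple $A$ we reduce to $A=M_r(\CC)$. Then $\g=\gl_{Nr}$, and $H_\pi(\rep_N)=H^\bullet(\g)\otimes(\Sym\g)^\g$ is generated by the traces of the cocycles $\tau(\theta^{2j-1})$ and $\tau(Y^j)$.

(c) By (b) we may assume that $A$ is unital. By Proposition \ref{stable}(a), the square of the trace of $1\in H_P^{0,1}$ is not a trace.
\end{proof}

\section{Gauged Cohomology and the Quotient Spaces}\label{sec:quotient}

In this section $n\geq2$. Let $E=\sum_i[\partial_i,x_i]$ be the gauge element. The \emph{gauged cohomology} $\overline H_P$ is the cohomology of the quotient $\overline\Neck$ of $\Neck$ by the necklaces $fE$, $f\in T$ \cite{AKKN,FV}.

The entries of the matrix $E$ span the vector fields of the conjugation action \cite[\S7]{VdB}. So the trace maps $\overline\Neck$ to the Poisson complex $\XX(\iss_N)$ of skew-symmetric multiderivations of $\CC[\iss_N]$. In that complex, a $j$-vector field has weight $k$ if it raises polynomial degrees by $k-j$.

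Take $L=\Lambda$ in Section \ref{sec:linear}, and let $t$ be the letter attached to $1\in\Lambda$. By \eqref{eq:d}, $T(\Lambda)=T\langle t\rangle$ with $dt=-E$. Write $d=d_0+\kappa$, where $d_0t=0$ and $\kappa$ vanishes on $T$. We have a splitting of complexes $\Neck(\Lambda)=\CC t\oplus\Neck'$, where $\Neck'$ is spanned by all the other necklaces. The commutative counterpart of $\Neck'$ is
\[
\cK_N=\bigl(\XX_N[t_{ab}]/(\tr t)\bigr)^{\GL_N}.
\]
Setting $t=0$ gives chain maps $\Neck'\to\overline\Neck$ and $\cK_N\to\XX(\iss_N)$. Put $c_N=(n-1)(N-1)$.

\begin{lemma}\label{koszul}
Let $c_N\geq2$. The map $H^j(\cK_N,\kappa)\to\XX^j(\iss_N)$ is bijective for $j\leq c_N-2$ and injective for $j=c_N-1$. Consequently $H^i(\cK_N,d)\cong H^i_\pi(\iss_N)$ for $i\leq c_N-2$.
\end{lemma}

\begin{proof}
Let $U\subset\rep_N$ be the set of simple representations. The tuples with an invariant subspace of dimension $e$ have codimension at least $(n-1)e(N-e)$. So the complement of $U$ has codimension at least $c_N$.

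The set $U$ is a principal $\PGL_N$-bundle over a smooth open subset of $\iss_N$ \cite{LBP}. As $c_N\geq2$, this open subset has the same regular functions as $\iss_N$, hence the same multiderivations. Let $\mathcal T$ be the tangent sheaf of $\rep_N$, and put $\mathcal Q=\mathcal T|_U/(\mathfrak{pgl}_N\otimes\mathcal O_U)$. Then
\[
\XX^j(\iss_N)=\Gamma(U,\wedge^j\mathcal Q)^{\GL_N}.
\]

Before taking invariants, $(\cK_N,\kappa)$ is the sum over $r$ of the global sections of the Koszul complexes $K_r$. Here $K_r$ has the term $\Sym^{r-j}(\mathfrak{pgl}_N)\otimes\wedge^j\mathcal T$ in degree $j$, for $0\leq j\leq r$. On $U$, its only cohomology sheaf is $\wedge^r\mathcal Q$, in degree $r$.

The terms of $K_r$ are free, so their local cohomology along the complement of $U$ vanishes in degrees below $c_N$. They lie in nonnegative degrees, so the same holds for the local hypercohomology of $K_r$. Thus
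\[
H^j(\Gamma(\rep_N,K_r))\to H^{j-r}(U,\wedge^r\mathcal Q)
\]
is bijective for $j\leq c_N-2$ and injective for $j=c_N-1$. The source vanishes for $r<j$ and the target vanishes for $r>j$. Taking invariants gives the first statement.

Now filter the cone of $\cK_N\to\XX(\iss_N)$ by $r$, the degree plus the number of letters $t$. This number is preserved by $\kappa$ and raised by $d_0$, and the filtration is finite in each degree and weight. By the first statement, the associated graded complex is exact in degrees at most $c_N-2$. So the cone is exact in these degrees too.
\end{proof}

\begin{theorem}\label{quotient}
Let $n\geq2$, and let $P_+$ be the linear tensor of $\Lambda=\CC1\oplus A$.
\begin{enumerate}
\item[\textup{(a)}] $\overline H{}_P^{\bullet,0}=H_P^{\bullet,0}$, $\ \overline H{}_P^{\bullet,1}\cong HH^\bullet(\Lambda)/\CC1$, and $\overline H{}_P^{\bullet,k}\cong H_{P_+}^{\bullet,k}$ for $k\geq2$.
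\item[\textup{(b)}] The trace map $\Sym(\overline H{}_P^+)\to H_\pi(\iss_N)$ is bijective in the bidegrees with $i+k\leq N$ and $i\leq c_N-2$.
\item[\textup{(c)}] If $A$ has a unit $u$ and $\mu=x_u$, then for $i\leq c_N-2$
\[
H^i_\pi(\iss_N)\cong H^i_\pi(\rep_N)\otimes\CC[\tr\mu^2,\dots,\tr\mu^N].
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The trace map $\Sym(\Neck'^+)\to\cK_N$ is bijective in lengths at most $N$. So in a fixed bidegree, $H(\Neck',\kappa)$ is a direct summand of $H(\cK_N,\kappa)$ for large $N$. By the injectivity in Lemma \ref{koszul}, it has no component involving $t$. Hence $H(\Neck',\kappa)=\overline\Neck$. Filtering by $r$ as above shows that $\Neck'\to\overline\Neck$ is a quasi-isomorphism for $d$.

By Proposition \ref{marked}, the cohomology of $\Neck(\Lambda)$ in weight $k\geq1$ is $HH^\bullet(\Lambda^{\otimes k},\Lambda_\sigma^{\otimes k})^{\ZZ_k}$. This is $H^{\bullet,k}_{P_+}$, by Theorem \ref{allweights} for the unital algebra $\Lambda$. The class of $t$ corresponds to $1$.

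(b) The proof of Proposition \ref{stable}(a) applies verbatim to $T(\Lambda)$. So
\[
\Sym H(\Neck(\Lambda)^+)\to H\bigl(\XX_N[t_{ab}]^{\GL_N}\bigr)
\]
is bijective for $i+k\leq N$. By (a), the source is $\Sym(\overline H{}^+_P)\otimes\CC[t]$. Splitting off the traceless part of the matrix $t$ shows that the target is $H(\cK_N)\otimes\CC[\tr t]$. Divide by $t$ and by $\tr t$ respectively, and apply Lemma \ref{koszul}.

(c) By \eqref{eq:d}, $d\mu=-E$. So the traceless part $t'$ of the matrix $t-\mu$ is closed, and $\XX_N[t_{ab}]/(\tr t)=\XX_N\otimes\CC[t']$. The group $\GL_N$ acts trivially on $H_\pi(\rep_N)$ by Proposition \ref{stable}(b). Therefore
\[
H(\cK_N)=H_\pi(\rep_N)\otimes\CC[\tr t'^2,\dots,\tr t'^N].
\]
Apply Lemma \ref{koszul}. Setting $t=0$ turns $t'$ into the traceless part of $-\mu$. As $\tr\mu$ already lies in $H_\pi(\rep_N)$, a triangular change of generators gives the stated form.
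\end{proof}

\begin{remark}
The equality $H(\Neck',\kappa)=\overline\Neck$ does not involve $P$, and is essentially the purity theorem of Iyudu and Kontsevich \cite{IK}. The idea of deriving such statements from Koszul complexes on large representation spaces is that of Etingof and Ginzburg \cite{EG}.
\end{remark}

For $A=\CC^n$, Theorems \ref{symmetric} and \ref{quotient} give the following.

\begin{cor}
Let $P=\sum_jx_j\partial_j\partial_j$ and $\mu=\sum_jx_j$, with $n\geq2$. Then $\overline H_P$ has a basis consisting of $1$, the necklaces $x_j^k$ and $\partial_j^{2k-1}$ for $k\geq1$, and $\mu^k$ for $k\geq2$. In degrees at most $c_N-2$, the algebra $H_\pi(\iss_N)$ is the free graded commutative algebra on the traces of those of these necklaces with $1\leq k\leq N$.
\end{cor}

\section{Examples: the Linear Brackets on $\CC\langle x,y\rangle$}\label{sec:examples}

There are six nonzero linear tensors in two variables, up to isomorphism \cite[\S5]{PV}. Put $h_k(s)=\sum_i\dim H^{i,k}_P\,s^i$, and let
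\[
\mathcal N_k(s)=\frac1k\sum_{e\mid k}\varphi(e)\bigl(1+(-s)^e\bigr)^{-k/e},
\]
where $\varphi$ is Euler's function. If a graded space $V$ has Poincar\'e series $1/(1-s)$, then averaging traces shows that $\mathcal N_k$ is the series of $(V^{\otimes k})^{\ZZ_k}$.

\begin{prop}
The Betti numbers of the nonzero linear brackets on $\CC\langle x,y\rangle$ are as follows.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
P&h_0&h_k\quad(k\geq1)\\\hline
x\partial_x\partial_x+y\partial_y\partial_y&1+2s/(1-s^2)&2\\
x\partial_x\partial_x&1+2s/(1-s^2)&1+\mathcal N_k\\
x\partial_x\partial_x+y\partial_x\partial_y+y\partial_y\partial_x&1+2s/(1-s^2)&1+1/(1-s)\\
y\partial_x\partial_x&1+2s/(1-s^2)&\mathcal N_k+1/(1-s)\\
x\partial_x\partial_x+y\partial_x\partial_y&1+s/(1-s^2)&0\\
x\partial_x\partial_y+y\partial_y\partial_y&1+s/(1-s^2)&0
\end{array}
\]
\end{prop}

\begin{proof}
In the first four rows, $\Lambda$ is a product of algebras $\CC[z]/(z^m)$. The cyclic cohomology of such an algebra has dimension $m$ in even degrees and vanishes in odd degrees. In the last two rows, $\Lambda$ is the algebra of triangular $2\times2$ matrices, which has the cyclic cohomology of $\CC^2$ \cite{Lod}. This gives $h_0$. Now let $k\geq1$.

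\emph{Rows 1 and 3.} Here $A$ is $\CC^2$ or $\CC[z]/(z^2)$. Both are symmetric, so Theorem \ref{symmetric} applies.

\emph{Row 2.} Here $A$ is the product of $\CC$ and a line with zero multiplication. For the latter $d=0$, and the weight $k$ part is $(\CC[\partial_y]^{\otimes k})_{\ZZ_k}$. Apply Corollary \ref{product}.

\emph{Rows 5 and 6.} In row 5, $A=\CC e_{11}\oplus\CC e_{12}$, and $\Lambda$ acts on the left through a character $\chi$. So $A^{\otimes k}_\sigma=A^{\otimes k}$ as bimodules, and $H(\cC_k)=HH^\bullet(\Lambda,A)^{\otimes k}$. Now $HH^\bullet(\Lambda,A)=\Ext^\bullet_{\Lambda^{op}}(\chi,A)=0$, because the right module $A$ is injective and its simple socle is not $\chi$. Row 6 is the opposite algebra.

\emph{Row 4.} Here $\Lambda=\CC[z]/(z^3)$ and $A^*\cong\Lambda/(z^2)$. The periodic bimodule resolution of $\Lambda$ is the free graded commutative $\Lambda^e$-algebra on generators $\zeta$ and $v$ of homological degrees $1$ and $2$, with
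\[
d\zeta=z'-z'',\qquad dv=(z'^2+z'z''+z''^2)\zeta.
\]
Use its $k$-th tensor power, and resolve each copy of $A^*$ over $\CC[z]$ by a generator $\eta$ of degree $1$. Then the dual of $H(\cC_k)$ is, equivariantly, the homology of the free graded commutative algebra on $z_j,\eta_j,\zeta_j,v_j$ $(j\in\ZZ_k)$, with
\[
d\eta_j=z_j^2,\qquad d\zeta_j=z_j-z_{j+1},\qquad dv_j=(z_j^2+z_jz_{j+1}+z_{j+1}^2)\zeta_j-z_j\eta_j+z_{j+1}\eta_{j+1}.
\]
First set all $z_j=z$ and all $\zeta_j=\zeta$, and then set $z^2=\sum\eta_j=0$. Each step is a base change of a semifree algebra along an equivariant quasi-isomorphism. We obtain
\[
\Sym\bigl(\CC\zeta\oplus\CC\textstyle\sum v_j\bigr)\otimes\CC[z]/(z^2)\otimes\Xi,\qquad d=z\delta.
\]
Here $\Xi$ is generated by the $v_j-v_{j+1}$ and by the $\eta_j$ modulo their sum, and $\delta v_j=\eta_{j+1}-\eta_j$.

The complex $(\Xi,\delta)$ is a Koszul complex with homology $\CC$. Let $\xi(s)$ be the series of $\Xi^{\ZZ_k}$. The invariant homology of the last two factors is $\ker\delta\oplus z\operatorname{coker}\delta$, computed on $\Xi^{\ZZ_k}$, and so has series $1+\xi$. Thus $h_k=(1+\xi)/(1-s)$. Finally, $\xi/(1-s)$ is the series of the invariants in the free graded commutative algebra on all the $\eta_j$ and $v_j$. This series is $\mathcal N_k$.
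\end{proof}

In degrees $0$ and $1$, rows 1, 2, 5 and 6 agree with \cite[\S6]{PV}.

\end{document}
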